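# Automorphisms of the ordinary differential plane are tame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be an ordinary differential field of characteristic zero. We prove that every automorphism of the differential polynomial ring $k\{x,y\}$ is tame. More generally, every injective differential polynomial map of the plane is a tame automorphism. The proof is a reduction procedure that decreases the sum of the maximal orders of $x$ and $y$ in the two components of the map.

For constant coefficients, we also show that the differential Jacobian conjecture in two variables is equivalent to the classical one, that all automorphisms of the free Novikov algebra of rank two are tame, and that the differential analogue of the Abhyankar–Moh theorem is false.

*Key words:* differential algebra, tame automorphisms, order bounds, Jacobian conjecture, Novikov algebras

*MSC:* 12H05, 14R10, 14R15, 17A36

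## 1. Introduction

Our subject is invertible polynomial changes of the unknowns in algebraic differential equations. The simplest ones multiply an unknown by a scalar and add to it a differential polynomial in the other unknowns. Their compositions are called *tame*, and all other automorphisms are called *wild*. The basic question is whether wild automorphisms exist.

For the polynomial ring in two variables they do not, by the theorem of Jung (1942) and van der Kulk (1953). The same holds in rank two for free associative algebras (Makar-Limanov, 1970; Czerniakiewicz, 1971) and, in characteristic zero, for free Poisson algebras (Makar-Limanov et al., 2009). In three variables, the Nagata automorphism is wild (Shestakov and Umirbaev, 2004).

Differential polynomial rings in two variables were studied by Duisengaliyeva, Naurazbekova and Umirbaev (2019). They described the tame group as an amalgamated free product and constructed a wild automorphism when there are at least two derivations. To our knowledge, the case of **one** derivation has remained open. So has the related question for the free Novikov algebra of rank two; in rank three, a wild automorphism was found by Duisengaliyeva and Umirbaev (2018).

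Our **first** and main result settles the ordinary case: every automorphism of $k\{x,y\}$ is tame (Theorem 13). The proof needs only the injectivity of the corresponding map. Hence it also gives the Ax–Grothendieck property of the differential plane (Corollary 14).

Our **second** result replaces injectivity by invertibility of the Jacobian matrix, for constant coefficients. The classical Jacobian conjecture was disproved in dimension three by Alpöge, and to our knowledge remains open in dimension two (see Gao, 2026). We do not decide it, but we prove that its differential version in two variables is equivalent to it (Corollary 18). For the free Novikov algebra of rank two, we obtain both tameness and a Jacobian criterion unconditionally (Theorem 19).

The method comes from the analysis of the Rosenfeld–Gröbner algorithm by Golubitsky, Kondratieva, Moreno Maza and Ovchinnikov (2007). They measure a system by the sum $M$ of the maximal orders of its indeterminates. They control $M$ by differentiating first and then reducing algebraically, so that the computation stays in a fixed Noetherian ring. We apply the same measure and the same two-step reduction to the components of a map. If a derivative outside the Noetherian ring survives the reduction, we solve for it and obtain two points with the same image. This last device is akin to the construction of inputs that destroy observability in control theory (Gauthier and Kupka, 1994).

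Section 2 fixes the notation, and Section 3 contains the existence statements for differential zeroes. Tameness is proved in Section 4. The Jacobian problem and Novikov algebras are treated in Section 5. Jung's theorem can be deduced from the Abhyankar–Moh theorem, and in Section 6 we show that the differential analogue of the latter fails.

## 2. Definitions and notation

Let $k$ be a field of characteristic zero with a derivation $\delta$, possibly zero. All differential fields are extensions of $k$. Braces and angle brackets denote differential ring and field generation; see Kolchin (1973) for background.

Put $R=k\{x,y\}$, $x_j=\delta^jx$ and $y_j=\delta^jy$. For $f\in R$, let $m_x(f)$ be the largest $j$ such that $x_j$ occurs in $f$, and $0$ if there is none. Define $m_y(f)$ likewise. Following Golubitsky et al. (2007), set
$$M(f)=m_x(f)+m_y(f).$$
With $a=m_x(f)$ and $b=m_y(f)$, put
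$$E_f=k[x_0,\dots,x_a,y_0,\dots,y_b].$$

A pair $\varphi=(f,g)\in R^2$ defines the differential $k$-endomorphism $x\mapsto f$, $y\mapsto g$ of $R$. It also defines a map $L^2\to L^2$ for every differential field $L$.

**Definition 1.** An *elementary transformation* replaces $(f,g)$ by $(\alpha f+B(g),\,g)$ or by $(f,\,\alpha g+B(f))$, where $\alpha\in k^\times$ and $B\in k\{X\}$. A pair is *tame* if it is obtained from $(x,y)$ by finitely many elementary transformations.

**Definition 2.** A pair is *injective* if it defines an injective map $L^2\to L^2$ for every differential field $L$.

Tame pairs are automorphisms, and automorphisms are injective. Elementary transformations are reversible and preserve injectivity.

We use three classical theorems on the polynomial ring $k[X,Y]$.

* **(C1)** Every automorphism of $k[X,Y]$ is a product of elementary ones (Jung, 1942; van der Kulk, 1953).
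* **(C2)** The kernel of a surjective $k$-homomorphism $k[X,Y]\to k[\sigma]$ is generated by the first component $H_1$ of an automorphism $(H_1,H_2)$ of $k[X,Y]$ (Abhyankar and Moh, 1975).
* **(C3)** An endomorphism of $k[X,Y]$ that is injective as a map on $\bar k^2$ is an automorphism (see van den Essen, 2000, Chapter 4).

We also use the following standard facts in characteristic zero. Derivations extend to arbitrary field extensions. A tensor product of two fields over a field is reduced. Minimal primes of a differential $\mathbb Q$-algebra are differential ideals. Every element of $L\{w\}\setminus L$, where $w$ is a differential indeterminate, is differentially transcendental over $L$.

## 3. Differential zeroes in the ordinary case

The first two lemmas turn algebraic zeroes into differential ones. They are the place where it matters that there is only one derivation.

**Lemma 3.** Let $v_1,\dots,v_n$ be differential indeterminates and $e_1,\dots,e_n\geqslant0$. Let $\pi$ be a $k$-homomorphism from $k[v_i^{(j)}: j\leqslant e_i]$ to a field $L$, injective on $k[v_i^{(j)}: j<e_i]$. Then, for a suitable derivation on $L$, the map $\pi$ extends to a differential homomorphism $k\{v_1,\dots,v_n\}\to L$.

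*Proof.* The elements $\pi(v_i^{(j)})$ with $j<e_i$ are algebraically independent over $k$. Extend $\delta$ by sending each of them to $\pi(v_i^{(j+1)})$, and then extend it to $L$. ∎

Let $u\in R$ be irreducible and involve $x$, and put $e=m_x(u)$. Adjoin a root of $u$, as a polynomial in $x_e$, to $k\langle y\rangle(x_0,\dots,x_{e-1})$. Lemma 3, applied over $k\langle y\rangle$, gives the *general zero* of $u$. Its second coordinate is differentially transcendental over $k$. A polynomial of order at most $e$ in $x$ vanishes there only if $u$ divides it. In particular, $\partial u/\partial x_e$ does not vanish there.

**Lemma 4.** Let $D=C[w_{\nu,j}: 1\leqslant\nu\leqslant n,\ j\geqslant1]$ be a polynomial ring over a domain $C\supset k$. Suppose that $D$ is a differential $k$-algebra with
$$\delta w_{\nu,j}=w_{\nu,j+1},\qquad \delta C\subset C[w_{1,1},\dots,w_{n,1}].$$
Then for every $T\in D\setminus C$ there is a differential homomorphism from $D$ to a differential field that kills $T$ and is injective on $C$.

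*Proof.* Choose a variable $w=w_{\nu,s}$ occurring in $T$, with $s$ maximal for this $\nu$. Let $D_0$ be generated over $C$ by all variables except the $w_{\nu,j}$ with $j\geqslant s$. Then $T\in D_0[w]$ and $\delta D_0\subset D_0[w]$.

Let $L$ be an algebraic closure of the fraction field of $D_0$, and let $\theta\in L$ be a root of $T$. Define $\pi:D_0[w]\to L$ by $w\mapsto\theta$. The derivation $\pi\circ\delta:D_0\to L$ extends to a derivation $\partial$ of $L$. Put $\pi(w_{\nu,s+j})=\partial^j\theta$. Then $\pi\delta=\partial\pi$ holds on generators, hence on $D$. ∎

We now derive two properties of injective pairs.

**Lemma 5.** If $\varphi=(f,g)$ is injective, then $k\langle P\rangle=k\langle\varphi(P)\rangle$ for every point $P$ with coordinates in a differential field. In particular, $f$ and $g$ are differentially independent over $k$.

*Proof.* Put $F=k\langle P\rangle$ and $K=k\langle\varphi(P)\rangle$. If $h\in F\setminus K$, then $h\otimes1-1\otimes h$ is a nonzero element of the reduced differential ring $F\otimes_KF$. It therefore lies outside some minimal prime. The fraction field of the quotient receives two distinct differential embeddings of $F$ that agree on $K$. This contradicts injectivity. For the last assertion take $P=(x,y)$. ∎

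**Lemma 6.** If $(f,g)$ is injective and $p\in k[X]$ is irreducible, then $p(f)$ is squarefree.

*Proof.* We may replace $k$ by $\bar k$ and $f$ by $f-c$, where $c$ is a root of $p$. So suppose that $u^2$ divides $f$, with $u$ irreducible. By symmetry, assume that $u$ involves $x$.

Let $(\bar x,\bar y)\in L^2$ be the general zero of $u$, and put $\bar g=g(\bar x,\bar y)$. By Lemma 5, $k\langle\bar g\rangle=k\langle\bar x,\bar y\rangle$. Thus $\bar g$ is differentially transcendental over $k$.

Adjoin to $L$ a differential indeterminate $w$ and a transcendental constant $\varepsilon$. The point $P=(\bar x+\varepsilon w,\bar y)$ has differentially independent coordinates, so $f(P)\neq0$. The $\varepsilon$-adic order of $u(P)$ is exactly $1$. Hence
$$f(P)=\varepsilon^n\bar f+O(\varepsilon^{n+1}),\qquad g(P)=\bar g+O(\varepsilon),$$
where $n\geqslant2$ and $\bar f\in L\{w\}$ is nonzero and homogeneous of degree $n$.

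Let $H\in k\{X,Y\}$ be nonzero, and let $H_d$ be its part of the lowest degree $d$ in $X,X',\dots$. Since $\bar f$ is differentially transcendental over $L$, we have $H_d(\bar f,\bar g)\neq0$. So $H(f(P),g(P))$ has order $nd$. Consequently, every nonzero element of $k\langle f(P),g(P)\rangle$ has order divisible by $n$. By Lemma 5 this field contains $u(P)$, a contradiction. ∎

## 4. Reduction of injective pairs

We shall lower $M(f)+M(g)$ by two kinds of steps. Both appear in the following example.

**Example 7.** Let $f=x'+y$ and $g=x+(x'+y)^2+x''+y'$. Then $M(f)=1$ and $M(g)=3$.

* Subtracting $f'$ from $g$ gives $x+f^2\in E_f$. Now both components have $M=1$.
* The order-zero automorphism $(Y-X^2,X)$ turns the pair $(f,\,x+f^2)$ into $(x,f)$.
* Subtracting $x'$ from $f$ gives $(x,y)$.

The pair $(x,\ y+yx')$ admits no step of the first kind, because the coefficient of $x'$ is not a function of $x$. This pair is generically one-to-one, but injectivity fails on the solutions of $x'=-1$.

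### 4.1. Algebraic computation of the remainder

Let $f\in R\setminus k$. Interchanging the names of $x$ and $y$ if necessary, we always assume that $f$ involves $x$. We write
$$a=m_x(f),\quad b=m_y(f),\quad E=E_f,\quad F=\operatorname{Frac}E,\quad S=\partial f/\partial x_a\neq0.$$
For $j\geqslant1$, the polynomial $f^{(j)}-Sx_{a+j}$ involves only the $x_i$ with $i<a+j$ and the $y_i$ with $i\leqslant b+j$. Therefore $R[1/S]$ is the polynomial ring over $E[1/S]$ in the variables $f^{(j)}$ and $y_{b+j}$, $j\geqslant1$. Every $g\in R$ has a unique expansion
$$g=\sum_\mu q_\mu\,\mu,\qquad q_\mu\in E[1/S],\tag{1}$$
where $\mu$ runs over the monomials in these variables.

We also need the differential ring
$$R_F=F[f^{(j)},y_{b+j}:j\geqslant1].$$
It is a localization of $R$, and $\delta F\subset F[f',y_{b+1}]$.

**Lemma 8.** Suppose that

1. no $y_{b+j}$ with $j\geqslant1$ occurs in (1);
2. $q_\mu\in k(f)$ for all $\mu\neq1$;
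3. $p(f)$ is squarefree for every irreducible $p\in k[X]$.

Then $g-B(f)\in E_f$ for some $B\in k\{X\}$.

*Proof.* Let $\mu\neq1$ and write $q_\mu=r(f)/s(f)$ with coprime $r,s\in k[X]$. A Bézout identity shows that $1/s(f)\in E[1/S]$. Hence every irreducible factor of $s(f)$ divides $S$.

Suppose that $s$ has an irreducible factor $p$. Choose an irreducible factor $u$ of $p(f)$ that involves $x_a$. Then $u$ divides $p'(f)S=\partial p(f)/\partial x_a$, where $p'=dp/dX$. Since $u$ does not divide $\partial u/\partial x_a$, it follows that $u^2$ divides $p(f)$. This contradicts the third hypothesis.

Thus $q_\mu\in k[f]$ for all $\mu\neq1$, and $\sum_{\mu\neq1}q_\mu\mu=B(f)$ with $B\in k\{X\}$. Finally,
$$g-B(f)=q_1\in E[1/S]\cap R=E.\qquad∎$$

**Proposition 9.** If $(f,g)$ is injective, then $g-B(f)\in E_f$ for some $B\in k\{X\}$.

*Proof.* By Lemma 5, $f\notin k$. The third hypothesis of Lemma 8 is Lemma 6. To check the first two, consider the differential ring
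$$D=R_F\otimes_{k(f)[f',f'',\dots]}R_F,$$
which describes two points at which $f$ takes the same value. Write $h$ for $h\otimes1$ and $\tilde h$ for $1\otimes h$. Then $D$ is a polynomial ring:
$$D=C_0\big[f^{(j)},\,y_{b+j},\,\tilde y_{b+j}:j\geqslant1\big],\qquad C_0=F\otimes_{k(f)}F.$$

Since $f$ involves $x$, the element $y$ is transcendental over $k(f)$. So $k(f,y)\otimes_{k(f)}k(f,y)$ is a domain, and $C_0$ is a free module over it. Hence $y-\tilde y$ is not a zero-divisor in $C_0$, and it lies in no minimal prime.

Let $\mathfrak q$ be a minimal prime of $C_0$, and put $C=C_0/\mathfrak q$. The ideal $\mathfrak qD$ is a minimal prime of $D$, so it is differential. The ring $D/\mathfrak qD$ satisfies the hypotheses of Lemma 4. If the image of $g-\tilde g$ were not in $C$, that lemma would give two points with equal values of $f$ and $g$ and with $y\neq\tilde y$. This is impossible.

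Since this holds for all $\mathfrak q$ and $C_0$ is reduced, we obtain $g-\tilde g\in C_0$. Now compare coefficients. The variables $y_{b+j}$ do not occur in $\tilde g$, so they do not occur in (1). For $\mu\neq1$ we get $q_\mu\otimes1=1\otimes q_\mu$ in $C_0$, which means that $q_\mu\in k(f)$. ∎

### 4.2. Components of equal orders

Now let $g\in E_f$ and $M(f)=a+b>0$. We split the variables of $E$ into the lower ones and the top ones:
$$z=(x_0,\dots,x_{a-1},y_0,\dots,y_{b-1}),\qquad \tau=(x_a,y_b).$$
The tuple $z$ is nonempty, and $M(h)<M(f)$ for every $h\in k[z]$.

Informally, each value of $z$ gives a curve $\tau\mapsto(f,g)$ in the plane. Injectivity forces these curves to be disjoint, and (C2) then straightens them into parallel lines.

**Lemma 10.** Let $f,g\in k[z,\tau]$ be algebraically independent over $k$, with $f\notin k[z]$. Suppose that $H(f,g)\in k[z]$ for some $H\in k[X,Y]\setminus k$. Then $H_1(f,g)\in k[z]$ for some automorphism $(H_1,H_2)$ of $k[X,Y]$.

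*Proof.* The polynomial $h=H(f,g)$ does not lie in $k$, and $H$ has only finitely many critical values. Choose $c\in k^{a+b}$ such that $\lambda=h(c)$ is not a critical value and $f(c,\tau)\notin k$. Restrict $f(c,\tau)$ and $g(c,\tau)$ to a line defined over $k$, with parameter $\sigma$, on which the former has positive degree.

The restrictions generate a subring $A\subset k[\sigma]$. It is the coordinate ring of a component of the smooth curve $H=\lambda$, so it is integrally closed. By the polynomial form of Lüroth's theorem, its fraction field is $k(\vartheta)$ with $\vartheta\in k[\sigma]$. Since $k[\sigma]$ is integral over $A$, we get $A=k(\vartheta)\cap k[\sigma]=k[\vartheta]$.

By (C2), the kernel of $k[X,Y]\to A$ is generated by the first component $H_1$ of an automorphism. This kernel contains $H-\lambda$. Hence $H_1(f,g)$ divides the nonzero element $h-\lambda$ of $k[z]$, and so lies in $k[z]$. ∎

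**Proposition 11.** Let $(f,g)$ be injective, $g\in E_f$ and $M(f)>0$. Then $H_1(f,g)\in k[z]$ for some automorphism $(H_1,H_2)$ of $k[X,Y]$.

*Proof.* Take a second copy $\tilde z,\tilde\tau$ of the variables and consider the algebraic system
$$f(z,\tau)=f(\tilde z,\tilde\tau),\qquad g(z,\tau)=g(\tilde z,\tilde\tau).\tag{2}$$
A solution $(\tau,\tilde\tau)$ in the algebraic closure of $k(z,\tilde z)$ would give, by Lemma 3, two distinct points with the same image. So there is none. By the Nullstellensatz, the ideal of (2) contains a nonzero polynomial $e\in k[z,\tilde z]$.

For $c\in\bar k^{a+b}$, let $\Gamma_c\subset\bar k^2$ be the image of the map $\tau\mapsto(f(c,\tau),g(c,\tau))$. We have shown that
$$\Gamma_c\cap\Gamma_{\tilde c}=\varnothing\quad\text{whenever } e(c,\tilde c)\neq0.\tag{3}$$
Two dense constructible subsets of the plane always meet. Therefore the Jacobian determinant of $f,g$ with respect to $\tau$ is identically zero.

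Fix $\tilde c\in k^{a+b}$ with $e(z,\tilde c)\neq0$ and $f(\tilde c,\tau)\notin k$. The closure of $\Gamma_{\tilde c}$ is an irreducible curve $H=0$, where $H\in k[X,Y]$. The image of a line under a nonconstant polynomial map is a closed curve, so $\Gamma_{\tilde c}$ is the whole curve $H=0$.

By (3), if $e(c,\tilde c)\neq0$, then $H(f(c,\tau),g(c,\tau))$ has no zero in $\bar k^2$. It is therefore independent of $\tau$. Thus $H(f,g)\in k[z]$, and Lemma 10 applies. ∎

### 4.3. Final algorithm and proof of tameness

**Algorithm 1.** Lower-Orders$(f,g)$

> **Input:** an injective pair $(f,g)$
>
> **Output:** a pair in $k[x,y]^2$, obtained from the input by elementary transformations
>
> **while** $M(f)+M(g)>0$ **do**
>
> 1. **if** $M(f)>M(g)$ **then** interchange $f$ and $g$
> 2. $g:=g-B(f)$, with $B$ as in Proposition 9
> 3. **if** $M(g)=M(f)>0$ **then** $(f,g):=(H_1(f,g),H_2(f,g))$, with $(H_1,H_2)$ as in Proposition 11
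>
> **return** $(f,g)$

**Proposition 12.** Algorithm 1 is correct and stops after at most $M(f)+M(g)$ iterations. The maximal orders of $x$ and of $y$ in the pair never increase.

*Proof.* By (C1), each line is a sequence of elementary transformations. So the pair stays injective, and Propositions 9 and 11 apply throughout.

Let $m=M(f)$ and $E=E_f$ after line 1. At that moment the sum $M(f)+M(g)$ is positive and at least $2m$. After lines 2 and 3, both components lie in $E$, which proves the statement on orders. After line 2 there are three cases.

* If $m=0$, the sum has become $0$.
* If $M(g)<m$, the sum has become less than $2m$.
* If $M(g)=m>0$, line 3 produces one component in $k[z]$ and one in $E$. Again the sum becomes less than $2m$.

Thus the sum decreases at every iteration. ∎

**Theorem 13.** Let $k$ be an ordinary differential field of characteristic zero, and let $\varphi\in k\{x,y\}^2$. The following are equivalent:

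1. $\varphi$ is tame;
2. $\varphi$ is an automorphism of $k\{x,y\}$;
3. $\varphi$ is injective.

*Proof.* Only the implication from 3 to 1 needs proof. The output of Algorithm 1 lies in $k[x,y]^2$ and is injective on $\bar k^2$. It is an automorphism of $k[x,y]$ by (C3), and it is tame by (C1). Hence the input is tame. ∎

**Corollary 14.** Let $\mathcal U$ be a differentially closed ordinary field of characteristic zero. Every injective differential polynomial map $\mathcal U^2\to\mathcal U^2$ is bijective, and its inverse is given by differential polynomials.

*Proof.* Failure of injectivity is an existential statement, and $\mathcal U$ is existentially closed. So the map is injective over every extension of $\mathcal U$. Apply Theorem 13 with $k=\mathcal U$. ∎

## 5. Pairs with invertible Jacobian matrix

From now on, **$\delta$ is zero on $k$.** For $h\in R$, let
$$h_*=\Big(\sum_j\frac{\partial h}{\partial x_j}\delta^j,\ \sum_j\frac{\partial h}{\partial y_j}\delta^j\Big)$$
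be its linearization, a row over the operator ring $R[\delta]$. The *Jacobian matrix* $J_\varphi$ of $\varphi=(f,g)$ has rows $f_*$ and $g_*$. It is invertible over $R[\delta]$ when $\varphi$ is an automorphism.

Introduce new differential indeterminates $dx,dy$, and put $dh=h_*(dx,dy)$. We call $\varphi$ *unramified* if the system $df=dg=0$ has no zero $(x,y,dx,dy)$ with $(dx,dy)\neq(0,0)$ in any differential field. This holds if $J_\varphi$ is invertible.

Let $\rho:R\to k[x,y]$ be the homomorphism killing all $x_j,y_j$ with $j\geqslant1$, and put $\varphi_0=(\rho f,\rho g)$. We call $\varphi$ *admissible* if it is unramified and $\varphi_0$ is an automorphism of $k[x,y]$. Elementary transformations preserve admissibility.

### 5.1. Reduction of admissible pairs

**Lemma 15.** Let $(f,g)$ be admissible, and let $p,q\in k[X]$ be irreducible. Then

1. $f,g$ are algebraically independent, and $k(f,g)$ and $k(f)$ are algebraically closed in $\operatorname{Frac}R$;
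2. $p(f)$ is squarefree;
3. $p(f)$ and $q(g)$ are coprime.

*Proof.* The map $\rho$ sends $f,g$ to generators of $k[x,y]$. So they are algebraically independent, and $\rho$ maps $k[f,g]$ isomorphically onto $k[x,y]$.

Let $A$ be the integral closure of $k[f,g]$ in $\operatorname{Frac}R$. It lies in $R$, because $R$ is integrally closed. The kernel of $\rho|_A$ meets $k[f,g]$ trivially, so it is zero by integrality. Hence $A=k[f,g]$, and $k(f,g)$ is algebraically closed in $\operatorname{Frac}R$. Since $k(f)$ is algebraically closed in $k(f,g)$, the first assertion follows.

Let $u$ be an irreducible factor of $p(f)$, and evaluate at a differential zero of $u$. There $p'(f)\neq0$ and
$$p'(f)\,df=\big(p(f)/u\big)\,du.$$
If $u^2$ divides $p(f)$, then $df$ vanishes identically at this point. If $u$ divides $q(g)$, then both $df$ and $dg$ are multiples of $du$ there. In either case, $df=dg=0$ follows from a single homogeneous linear differential equation in the two unknowns $dx,dy$. Such an equation has a nonzero solution in some extension, a contradiction. ∎

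**Proposition 16.** Propositions 9 and 11 hold with "admissible" in place of "injective".

*Proof.* We keep the notation of Section 4 and treat the two statements in turn.

**1.** The differential ring $D=R_F\{dx,dy\}/[df]$ is the polynomial ring
$$D=C\big[f^{(j)},\,y_{b+j},\,dy_{b+j}:j\geqslant1\big],\qquad C=F[dx_0,\dots,dx_{a-1},dy_0,\dots,dy_b].$$
Indeed, $\delta^jdf$ can be solved for $dx_{a+j}$ for each $j\geqslant0$. The linear forms in $C$ are the Kähler differentials of $F$ over $k(f)$.

The hypotheses of Lemma 4 hold for $D$. If $dg\notin C$, we get a zero of $df=dg=0$ with $dy\neq0$. Hence $dg\in C$. Differentiating (1) gives
$$dg=\sum_\mu\mu\,dq_\mu+\sum_{j\geqslant1}\frac{\partial g}{\partial y_{b+j}}\,dy_{b+j},$$
with partial derivatives taken in the variables of (1). So no $y_{b+j}$ with $j\geqslant1$ occurs in (1), and $dq_\mu=0$ for $\mu\neq1$. The latter means that $q_\mu$ is algebraic over $k(f)$. By Lemma 15, all hypotheses of Lemma 8 hold.

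**2.** Let $g\in E_f$ and $a+b>0$. By Lemma 10, it suffices to find $H\in k[X,Y]\setminus k$ with $H(f,g)\in k[z]$.

The Jacobian determinant of $f,g$ with respect to $\tau$ is zero. Otherwise we could solve $df=dg=0$ for $d\tau$ over $F(dz)$, and Lemma 3 would give a differential zero with $dz\neq0$. Consequently, the nonzero form
$$\omega=S\,dg-\frac{\partial g}{\partial x_a}\,df$$
is an $E$-linear combination of the $dz$ alone. Divide it by the greatest common divisor of its coefficients. The result $\omega_0$ is an irreducible element of $E[dz]$.

Suppose that $\omega_0$ involves $\tau$. In the fraction field of $E[dz]/(\omega_0)$, the elements $z,dz$ are then algebraically independent, and $S\neq0$. Put $dy_b=0$ and determine $dx_a$ from $df=0$. Since $\omega=0$, we also get $dg=0$. Lemma 3 again gives a contradiction. So $\omega_0$ has coefficients in $k[z]$.

The elements $f,g$ are algebraically dependent over $k(z)$, and $f$ is transcendental over $k(z)$. Let $G\in k(z)[X,Y]$ generate their ideal of relations, with one coefficient normalized to $1$. Let $\partial$ be any $k$-derivation of $k(z)$ with $\omega_0(\partial)=0$. Extend it to $F$ so that $\partial f=0$. Then $\omega(\partial)=0$ gives $\partial g=0$.

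It follows that the polynomial $G^\partial$, obtained by applying $\partial$ to the coefficients of $G$, vanishes at $(f,g)$. By degree it is a scalar multiple of $G$, and by the normalization it is zero. Thus every coefficient $c$ of $G$ satisfies
$$dc\in k(z)\,\omega_0\subset F\,df+F\,dg.$$
So $c$ is algebraic over $k(f,g)$, and $c\in k(f,g)$ by Lemma 15. Since $f,g$ are algebraically independent over $k$, we can choose $c\notin k$.

Write $c=G_1(f,g)/G_2(f,g)$ with coprime $G_1,G_2\in k[X,Y]$. The ideal $(G_1,G_2)$ contains nonzero elements of both $k[X]$ and $k[Y]$. A common irreducible factor of $G_1(f,g)$ and $G_2(f,g)$ would therefore contradict the third part of Lemma 15. So this fraction is in lowest terms in $E$. Since $c\in k(z)$, its numerator and denominator lie in $k[z]$. One of $G_1,G_2$ is the required $H$. ∎

**Theorem 17.** Let $\delta=0$ on $k$. If $\varphi$ is unramified and $\varphi_0$ is an automorphism of $k[x,y]$, then $\varphi$ is a tame automorphism of $k\{x,y\}$.

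*Proof.* By Proposition 16, Algorithm 1 and the proof of Proposition 12 apply to admissible pairs. The output is an admissible pair in $k[x,y]^2$, that is, an automorphism of $k[x,y]$. Apply (C1). ∎

**Corollary 18.** For a field of constants $k$, the following are equivalent:

1. every endomorphism of $k[x,y]$ with invertible Jacobian matrix is an automorphism;
2. every differential endomorphism of $k\{x,y\}$ whose Jacobian matrix is invertible over $R[\delta]$ is an automorphism.

*Proof.* The map $\rho$ extends to a ring homomorphism $R[\delta]\to k[x,y]$ with $\delta\mapsto0$. It sends $J_\varphi$ to the Jacobian matrix of $\varphi_0$. So the first statement implies the second by Theorem 17.

Conversely, suppose that a pair in $k[x,y]^2$ has a differential inverse $\psi$. Then $\psi_0$ is a polynomial inverse. ∎

### 5.2. The free Novikov algebra of rank two

Give $x_j$ and $y_j$ the weight $j-1$. Let $\mathcal N$ be the part of $R$ of weight $-1$, with the product $u\circ v=u\,\delta v$. By Dzhumadil'daev and Löfwall (2002), $\mathcal N$ is the free Novikov algebra on $x,y$. Its tame automorphisms are defined as in Definition 1, with $B$ of weight $-1$.

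**Theorem 19.** Every endomorphism $\varphi$ of $\mathcal N$ with $J_\varphi$ invertible over $R[\delta]$ is a tame automorphism of $\mathcal N$. In particular, all automorphisms of $\mathcal N$ are tame.

*Proof.* An endomorphism of $\mathcal N$ is a pair $(f,g)$ of weight $-1$. It extends to a differential endomorphism of $R$, compatibly with composition. So automorphisms of $\mathcal N$ have invertible Jacobian matrices.

The elements of $k[x,y]$ of weight $-1$ are the linear forms. Thus, if $J_\varphi$ is invertible, then $\varphi_0$ is an invertible linear map. By Theorem 17, $\varphi$ is injective. We run Algorithm 1 with two changes that keep the pair in $\mathcal N^2$.

* In line 2, replace $B$ by its part of weight $-1$. Since $E_f$ is graded, we still have $g-B(f)\in E_f$.
* In line 3, replace $(H_1,H_2)$ by its linear part $(\ell_1,\ell_2)$, which is invertible. The polynomial $\ell_1(f,g)$ is the part of $H_1(f,g)$ of weight $-1$, so it lies in $k[z]$.

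The proof of termination is unchanged, and the output is an invertible linear map. ∎

## 6. Embeddings of the differential line

By (C2), every line embedded in the affine plane is the zero set of a component of an automorphism. The differential version of this statement is false.

**Theorem 20.** Let $\zeta$ be a differential indeterminate, and let
$$f=\zeta^4,\qquad g=\zeta+\zeta^2\zeta'^2.$$
Then $k\{f,g\}=k\{\zeta\}$, but no component of an automorphism of $k\{x,y\}$ vanishes at $(f,g)$.

*Proof.* Put $A=k\{\zeta\}$, $A_0=k\{f,g\}$ and $\zeta_j=\delta^j\zeta$. We shall use the identity
$$16f\zeta=16fg-f'^2.\tag{4}$$
The proof has five parts.

**1.** *The module $\Omega_{A/A_0}$ is zero.* It is generated over $A[\delta]$ by $e=d\zeta$, which satisfies
$$\zeta^3e=0,\qquad e+2\zeta\zeta'^2e+2\zeta^2\zeta'e'=0.$$
Differentiating the first relation gives $\zeta^3e'=-3\zeta^2\zeta'e$. Multiplying the second by $\zeta$ then gives $\zeta e=4\zeta\zeta'^2\cdot\zeta e$. Iterating, we get $\zeta e=16\zeta'^4\zeta^3e=0$. Hence $\zeta^2e'=-\zeta'\zeta e=0$, and the second relation gives $e=0$.

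**2.** *The algebra $A$ is finitely generated over $A_0$.* By Part 1, $Uf_*+Vg_*=1$ for some $U,V\in A[\delta]$. Let $c$ bound the orders of $U$, $V$ and their coefficients. For $n>2c+1$, write $\delta^nU=\sum_jU_j\delta^j$ and $\delta^nV=\sum_jV_j\delta^j$, and put
$$\Theta=\sum_{j\geqslant n-1}\big(U_jf^{(j)}+V_jg^{(j)}\big).$$
The coefficients $U_j,V_j$ in this sum have order at most $2c+1$. For $j\leqslant n-2$, the operators $\delta^jf_*$ and $\delta^jg_*$ have order less than $n$. So, for $l\geqslant n$, the derivative $\partial\Theta/\partial\zeta_l$ is the coefficient of $\delta^l$ in $\delta^n(Uf_*+Vg_*)=\delta^n$.

Thus $\Theta-\zeta_n\in k[\zeta_0,\dots,\zeta_{n-1}]$. By induction on $n$, we get $A=A_0[\zeta_0,\dots,\zeta_{2c+1}]$.

**3.** *The algebra $A$ is integral over $A_0$.* Otherwise some valuation ring $O$ of $\operatorname{Frac}A$ contains $A_0$ but not $A$. Among the generators from Part 2, let $1/\gamma$ have the least value. Then $\gamma$ is a non-unit of $O$, and $A\subset O[1/\gamma]$.

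Factor $O$ by the prime ideal $\bigcap_n\gamma^nO$ and localize at the radical of $(\gamma)$. This gives a valuation ring $W$ of rank one in which $\gamma$ is a nonzero non-unit. We obtain a homomorphism $\pi:A\to\operatorname{Frac}W$ with $\pi(A_0)\subset W$ and $\pi(A)\not\subset W$.

Consider the Taylor homomorphism
$$h\mapsto\hat h=\sum_n\pi(\delta^nh)\,t^n/n!.$$
We have $\hat f,\hat g\in W[[t]]$ and $\hat\zeta\notin W[[t]]$. In particular, $\hat f=\hat\zeta^4\neq0$. The series $\hat\zeta$ is integral over $W[[t]]$, and by (4) it lies in the fraction field of $W[[t]]$. But a valuation ring of rank one is completely integrally closed, and so is its power series ring (Bourbaki, 1972, Chapter V, §1.4). This is a contradiction.

**4.** *We have $A=A_0$.* By Parts 2 and 3, $A$ is a finite $A_0$-module. Let $A_0\to K$ be a homomorphism to an algebraically closed field. By Part 1, $A\otimes_{A_0}K\cong K^r$, where $r$ is the number of extensions of this homomorphism to $A$.

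All extensions have the same Taylor series $\hat f$ and $\hat g$. These determine $\hat\zeta$: it is zero if $\hat f=0$, and it is given by (4) otherwise. So $r\leqslant1$. Hence all fibres of the finite module $A/A_0$ vanish, and $A=A_0$ by Nakayama's lemma.

**5.** Suppose that $(h_1,h)$ is an automorphism of $R$ with $h(f,g)=0$. The surjection $k\{h_1\}\cong R/[h]\to A$ is injective, because $\zeta$ is differentially transcendental. So $[h]$ is the ideal of all differential relations between $f$ and $g$. By (4), it contains
$$\Phi=(16xy-x'^2)^4-16^4x^5.$$

The polynomial $h$ is irreducible, and it involves $y$ because $f$ is differentially transcendental. Since $\Phi$ has order $0$ in $y$ and vanishes at the general zero of $h$ with respect to $y$, the polynomial $h$ divides $\Phi$.

On the other hand,
$$\Phi=(16x)^4\Big(\big(y-x'^2/(16x)\big)^4-x\Big)$$
is irreducible in $k\langle x\rangle[y]$. Its leading and constant coefficients are coprime in $k\{x\}$, so it is irreducible in $R$. Thus $h$ is a scalar multiple of $\Phi$. Then $h_*$ vanishes at the origin, contrary to the invertibility of the Jacobian matrix. ∎

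## 7. Conclusions

An injective differential polynomial map of the plane can be reduced to order zero without leaving the Noetherian ring determined by its orders. Hence the automorphism group of $k\{x,y\}$ with one derivation coincides with the tame group. Together with the example of Duisengaliyeva et al. (2019), this settles the tameness question in two variables over a field of constants of characteristic zero: wild automorphisms exist exactly when there are at least two derivations.

We leave two questions open. Our proof of Corollary 18 uses constant coefficients, and we do not know whether it extends to arbitrary differential fields. We also do not know whether injective differential polynomial maps of $\mathcal U^n$ are surjective for $n\geqslant3$.

## References

Abhyankar, S. S., Moh, T. T., 1975. Embeddings of the line in the plane. *J. Reine Angew. Math.* 276, 148–166.

Bourbaki, N., 1972. *Commutative Algebra.* Hermann, Paris.

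Czerniakiewicz, A. J., 1971. Automorphisms of a free associative algebra of rank 2, I. *Trans. Amer. Math. Soc.* 160, 393–401. Part II: 171 (1972), 309–315.

Duisengaliyeva, B. A., Naurazbekova, A. S., Umirbaev, U. U., 2019. Tame and wild automorphisms of differential polynomial algebras of rank 2. *Fundam. Prikl. Mat.* 22 (4).

Duisengaliyeva, B. A., Umirbaev, U. U., 2018. A wild automorphism of a free Novikov algebra. *Sib. Èlektron. Mat. Izv.* 15.

Dzhumadil'daev, A., Löfwall, C., 2002. Trees, free right-symmetric algebras, free Novikov algebras and identities. *Homology Homotopy Appl.* 4 (2), 165–190.

Gao, S., 2026. Counterexamples to the Jacobian conjecture in dimensions greater than two. arXiv:2608.00222.

Gauthier, J.-P., Kupka, I. A. K., 1994. Observability and observers for nonlinear systems. *SIAM J. Control Optim.* 32, 975–994.

Golubitsky, O., Kondratieva, M., Moreno Maza, M., Ovchinnikov, A., 2007. Bounds for algorithms in differential algebra. arXiv preprint, February 2007.

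Jung, H. W. E., 1942. Über ganze birationale Transformationen der Ebene. *J. Reine Angew. Math.* 184, 161–174.

Kolchin, E. R., 1973. *Differential Algebra and Algebraic Groups.* Academic Press, New York.

Makar-Limanov, L., 1970. Automorphisms of a free algebra with two generators. *Funct. Anal. Appl.* 4, 262–264.

Makar-Limanov, L., Turusbekova, U., Umirbaev, U., 2009. Automorphisms and derivations of free Poisson algebras in two variables. *J. Algebra* 322, 3318–3330.

Shestakov, I. P., Umirbaev, U. U., 2004. The tame and the wild automorphisms of polynomial rings in three variables. *J. Amer. Math. Soc.* 17, 197–227.

van den Essen, A., 2000. *Polynomial Automorphisms and the Jacobian Conjecture.* Progress in Mathematics 190. Birkhäuser, Basel.

van der Kulk, W., 1953. On polynomial rings in two variables. *Nieuw Arch. Wiskunde* (3) 1, 33–41.
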